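\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\beta_{\rm c}}
\newcommand{\ba}{\beta^{\rm ann}_{\rm c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Sharp Asymptotics of the Gap between Critical Points\\ for the Random Walk Pinning Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
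In the random walk pinning model, a rate $1$ simple random walk on $\Z^d$ is rewarded for the time it spends together with a frozen simple random walk of rate $\rho$. For $d\ge3$ the quenched critical point is known to exceed the annealed one. We determine the asymptotics of the gap as $\rho\downarrow0$, with explicit constants. The gap is asymptotic to $c_d\rho$ for $d\ge5$ and to $\pi^2\rho/(16\log(1/\rho))$ for $d=4$, and it equals $\exp\{-(c_3+o(1))/\rho\}$ for $d=3$. The constant $c_3\approx0.819$ comes from the Efimov effect for two replicas and the disorder walk. Previously the order of the gap was known only for $d\ge5$. We also prove that the quenched partition function is almost surely bounded at every point below the quenched critical point, which answers a question of Birkner and Sun.
\end{abstract}

\section{Introduction and main results}

\subsection{The model and main results}
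Let $d\ge3$, and let $X$ and $Y$ be independent continuous time simple random walks on $\Z^d$, started at $0$, with jump rates $1$ and $\rho>0$. We write $\E^X$ for expectation over $X$, and $\P,\E$ for probability and expectation over $Y$. The {\it random walk pinning model} of Birkner and Sun \cite{BS10} has the quenched partition function
$$
Z_t=Z^\beta_{t,Y}=\E^X\big[e^{\beta L_t}\big],\qquad L_t=\int_0^t1_{\{X_s=Y_s\}}\,ds .
$$
By \cite[Theorem 1.1 and Corollary 1.1]{BS10}, the free energy $F(\beta)=\lim_t t^{-1}\log Z_t$ exists a.s.\ and is non-random, and there is $\bc\in(0,\infty)$ such that $F(\beta)=0$ for $\beta<\bc$ and $F(\beta)>0$ for $\beta>\bc$. Let $p_t(x)$ be the transition kernel of the rate $1$ walk, and set
$$
G=\int_0^\infty p_t(0)\,dt,\qquad\qquad J=\int_0^\infty t\,p_t(0)\,dt\quad(d\ge5).
$$
The annealed partition function $\E[Z_t]$ has critical point $\ba=(1+\rho)/G$. A third critical point is
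$$
\bc^*=\sup\{\beta:\ \sup\nolimits_t Z_t<\infty\ \mbox{a.s.}\}\le\bc .
$$

The inequality $\ba<\bc^*$ was proved in \cite{BGdH11} for $d\ge5$, in \cite{BS10} for $d\ge4$, and in \cite{BS11} for $d=3$ (see \cite{BT10} for $d=3$ in discrete time). For small $\rho$ and any $\delta>0$, the best bounds on the gap so far are
\begin{equation}\label{old}
\begin{array}{rcccll}
c\rho&\le&\bc-\ba&\le&C\rho&\qquad(d\ge5),\\
c_\delta\rho^{1+\delta}&\le&\bc-\ba&\le&C\rho&\qquad(d=4),\\
\exp\{-C_\delta\rho^{-2-\delta}\}&\le&\bc-\ba&\le&\exp\{-c\rho^{-1/2}\}&\qquad(d=3).
\end{array}
\end{equation}
The lower bounds are from \cite{BS10,BS11}. The upper bounds are due to Berger and Lacoin \cite{BL25a}, who also predicted the order $\rho/\log(1/\rho)$ for $d=4$. Our main result replaces all six bounds by limits.

\begin{teo}[Sharp asymptotics of the gap]\label{T:gap}
As $\rho\downarrow0$,
\begin{align*}
\frac{\bc-\ba}{\rho}&\ \longrightarrow\ c_d:=\frac{dJ}{2G^2}\Big(1-\Big(1-\frac GJ\Big)^{2/d}\Big)-\frac1G&&\mbox{if }d\ge5,\\
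\frac{\log(1/\rho)}{\rho}\,(\bc-\ba)&\ \longrightarrow\ \frac{\pi^2}{16}&&\mbox{if }d=4,\\
-\rho\log(\bc-\ba)&\ \longrightarrow\ c_3:=\frac{\sqrt3\,\pi}{4}\arctan\frac{9\sqrt3}{\pi^2G^2}&&\mbox{if }d=3.
\end{align*}
\end{teo}

The same asymptotics hold for $\bc^*$, because of our second result.

\begin{teo}[Coincidence of the quenched critical points]\label{T:star}
For all $d\ge3$ and $\rho>0$, we have $\bc^*=\bc$.
\end{teo}

\noindent{\bf Remark.} For $d\ge5$ we have $J=\sum_x(\int_0^\infty p_t(x)dt)^2>G^2>G$, and $c_d>0$ by concavity. For $d=3$, $G=1.516\ldots$ and $c_3\approx0.819$.

\medskip\noindent{\bf Remark.} Whether $\bc^*=\bc$ was asked in \cite{BS10}. Mourrat \cite{M12} answered the corresponding question for the pinning model with i.i.d.\ disorder.

\medskip\noindent{\bf Remark.} For $d=3$ we identify the exponential rate of the gap, but not its prefactor. We treat only the continuous time model, since the discrete time model has no parameter $\rho$.

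\subsection{Relation to pinning models and to a three-body problem}
This subsection describes the ideas and their sources, and is not used in the proofs.

For $d\ge5$, each jump of $Y$ multiplies the partition function by about $1-G/J$, and localization sets in when the moment of order $2/d$ starts to grow exponentially. The same mechanism was found by Berger, Caravenna, Poisat, Sun and Zygouras \cite{BCPSZ14} for i.i.d.\ pinning models with finite mean return time. As they do, we match a rare stretch strategy \cite{BG04,GT06,BL11} with a fractional moment bound \cite{DGLT09}. The change of measure alters the jump rate of $Y$, as in \cite{BS10}. Our argument also covers $d=4$, where $J$ diverges logarithmically; see \cite{AZ09} for the i.i.d.\ analogue of that case.

Dimension $3$ is marginal. For marginal i.i.d.\ pinning, Berger and Lacoin \cite{BL18} showed that the shift is governed by the scale at which the second moment blows up. Their change of measure uses a multilinear statistic of growing degree, extending \cite{GLT10,GLT11}, and we follow that plan. For the random walk pinning model with $2/3$-stable walks on $\Z$, they obtained a lower bound $e^{-C/\rho}$ in \cite{BL25b}. In our model the second moment is a three-body problem: two copies of $X$ each interact resonantly with $Y$. This is the setting of the Efimov effect \cite{E70}, studied on the lattice through Faddeev equations in \cite{ALM04}. What we need is the size of the top eigenvalue as $\rho\downarrow0$. We reduce this to the problem
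\begin{equation}\label{SL}
-\psi''=s_0^2\psi,\qquad\psi'(0)=-b_0\psi(0),\qquad\mbox{where}\quad s_0=\frac4{\sqrt3\,\pi},\quad b_0=\frac{4\pi G^2}{27}.
\end{equation}
The first positive zero of $\psi$ is $s_0^{-1}\arctan(s_0/b_0)=c_3$.

\subsection{Outline}
Section 2 gives criteria for localization and delocalization, and proves Theorem \ref{T:star}. Section 3 proves Theorem \ref{T:gap} for $d\ge4$. Sections 4 and 5 prove the upper and the lower bound for $d=3$. Appendix A contains estimates for the homogeneous model. Constants $c,C$ may change from line to line, and we put $\kappa(t)=(1+t)^{-1/2}$.

\section{Coincidence of the quenched critical points}

\subsection{Representation and two criteria}
As in \cite{BL25a}, we rescale time so that $X$ has rate $1-r$ and $Y$ has rate $r=\rho/(1+\rho)$. This divides all critical points by $1+\rho$, and the annealed one becomes $\beta_0=1/G$. {\it From now on all notation refers to the rescaled model}, and $\beta>0$. Since $1/r=1/\rho+1$, it suffices to prove Theorem \ref{T:gap} with $r$ in place of $\rho$.

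We use the standard bounds
\begin{equation}\label{heat}
p_t(x)\le C(1+t)^{-d/2},\qquad p_t(x)\ge c\,t^{-d/2}e^{-C|x|^2/t}\quad(t\ge1-r,\ x\in\Z^d).
\end{equation}
For $\|x\|_1\le t$ the second is the usual Gaussian lower bound. For $\|x\|_1>t$ it follows by forcing the walk along a shortest path.

Let $w(s,t)=\beta p_{(1-r)(t-s)}(Y_t-Y_s)$, so that $\E[w(s,t)]=\beta p_{t-s}(0)$. Expanding the exponential as in \cite{BS10} gives
\begin{equation}\label{rep}
Z_t=1+\sum_{m\ge0}\ \int_{0<t_0<\dots<t_m<t}w(0,t_0)\prod_{i=1}^mw(t_{i-1},t_i)\,dt_0\cdots dt_m .
\end{equation}
We call $(t_0,\dots,t_m)$ a {\it chain} with $m$ gaps. The {\it weight} of a set of chains is the integral of $\prod_{i=1}^mw(t_{i-1},t_i)$ over that set, summed over $m$. Let $\cZ_T$ be the weight of all chains in $[0,T]$. Then $Z_T\le1+\beta\cZ_T$. We write $Z_\infty=\sup_tZ_t$.

\begin{lem}[Rare stretches]\label{L:rare}
Suppose $F(\beta)=0$ and $0<\gamma<2/d$. There is $C=C(\beta,r,\gamma,d)$ such that $\E[\cZ_T^\gamma]\le CT^{\gamma d/2}$ for all $T\ge1$. In particular, if $\E[Z_t^\gamma]$ grows exponentially along a sequence of times for some $\gamma<2/d$, then $\beta\ge\bc$.
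\end{lem}
\begin{proof}
It suffices to show that $q:=\P(\cZ_T\ge zT^{d/2})\le Cz^{-2/d}$ for all $z>0$. Assume $q>0$. Cut time into blocks of length $T$, and call a block good if the chains inside it have weight at least $zT^{d/2}$. Form i.i.d.\ cycles as follows: skip $\lceil1/q\rceil$ blocks, and then go on until the end of the next good block. Let $\sigma_j$ be the length of the $j$-th cycle. Let $R_j$ be the largest distance of $Y$, during that cycle, from its position at the start of the cycle, and let $R_0=0$. Then $\E[\sigma_j]\le3T/q$. By Doob's inequality and Wald's identity, $\E[R_j^2]\le12T/q$.

In (\ref{rep}), keep only the chains that visit the last block of each of the first $n$ cycles and no other block. The gap entering the $j$-th of these blocks has length in $[T/q,2\sigma_j]$, and $Y$ moves by at most $2R_{j-1}+R_j$ across it. By (\ref{heat}),
$$
\log Z_{\sigma_1+\dots+\sigma_n}\ge\sum_{j=1}^n\Big(\log(zT^{d/2})-\frac d2\log\sigma_j-C-\frac{Cq}T(R_{j-1}^2+R_j^2)\Big).
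$$
Divide by $n$ and let $n\to\infty$. The law of large numbers and Jensen's inequality give $0\ge\log(zq^{d/2})-C$.
\end{proof}

Now cut time into blocks $[(j-1)\ell,j\ell)$ with $\ell\ge1$. Let $\Xi_j$ be the weight of the chains that start in block $1$, end in block $j$, and have no gap longer than $\ell$.

\begin{lem}[Fractional moment criterion]\label{L:frac}
Let $2/d<\gamma<1$. There is $c>0$, depending only on $d$, $\gamma$ and upper bounds for $\beta$ and $(1-r)^{-1}$, such that $\sum_{j\ge1}\E[(\ell^{-d/2}\Xi_j)^\gamma]\le c$ implies $Z_\infty<\infty$ a.s.
\end{lem}
\begin{proof}
Cut each chain at its gaps longer than $\ell$. The pieces occupy disjoint ranges of blocks. By (\ref{heat}), a long gap from block $j$ to block $i>j$ contributes at most $C((i-j)\ell)^{-d/2}$. Also $w(0,t_0)\le Ci^{-d/2}$ when $t_0$ is in block $i$. Hence
$$
Z_\infty-1\le\ell^{d/2}\sum_{n\ge1}\ \sum_{0=j_0<i_1\le j_1<\dots<i_n\le j_n}\ \prod_{l=1}^nC(i_l-j_{l-1})^{-d/2}\,\ell^{-d/2}\,\Xi^{(i_l,j_l)},
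$$
where the factors $\Xi^{(i,j)}$ in each product are independent and distributed as $\Xi_{j-i+1}$. Apply $(\sum a_i)^\gamma\le\sum a_i^\gamma$ and take expectations. Since $\sum_ii^{-\gamma d/2}<\infty$, we get a convergent geometric series when $c$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{T:star}}
Let $0<\beta<\beta'<\bc$. Write $\Xi_j=\sum_{m\ge j-1}\Xi_{j,m}$ according to the number $m$ of gaps. Then $\Xi_{j,m}$ is at most $(\beta/\beta')^m$ times the value of $\cZ_{j\ell}$ at $\beta'$. For $\gamma_0<2/d$, Lemma \ref{L:rare} at $\beta'$ and a first moment bound give
$$
\E[(\ell^{-d/2}\Xi_{j,m})^{\gamma_0}]\le Cj(\beta/\beta')^{\gamma_0m},\qquad\E[\ell^{-d/2}\Xi_{j,m}]\le\ell^{1-d/2}(\beta G)^m .
$$
Choose $\theta\in(0,1)$ so small that $\vartheta:=(\beta/\beta')^{(1-\theta)/d}(\beta G)^\theta<1$. Then choose $\gamma_0\in(1/d,2/d)$ such that $\gamma:=(1-\theta)\gamma_0+\theta>2/d$. By H\"older's inequality,
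$$
\sum_{j\ge1}\E[(\ell^{-d/2}\Xi_j)^\gamma]\le C\ell^{\theta(1-d/2)}\sum_{j\ge1}\sum_{m\ge j-1}j\vartheta^m .
$$
This tends to $0$ as $\ell\to\infty$, so $\beta\le\bc^*$ by Lemma \ref{L:frac}. \qed

\subsection{Transfer operators}
We identify functions in $\ell^2(\Z^d)$ with their Fourier transforms, and $\int dk$ denotes the normalized integral over $[-\pi,\pi]^d$. Thus $\delta_0$ is the constant $1$, and the generator $\Delta$ of the rate $1$ walk is multiplication by $-\omega$, where $\omega_k=1-\frac1d\sum_i\cos k_i$. Put $G_\lambda=\int dk/(\lambda+\omega_k)$. Let $\Pi$ be the projection on $\delta_0$, and let $D_vf(x)=f(x+v)-f(x)$ for unit vectors $v$. Define
$$
U_{s,t}(x,y)=\E^X\big[e^{\beta(L_t-L_s)}1_{\{X_t-Y_t=y\}}\,\big|\,X_s-Y_s=x\big].
$$
These kernels compose, are independent over disjoint intervals, and satisfy $U_{0,t}(0,0)\le Z_t$. Between jumps of $Y$ they evolve with generator $(1-r)\Delta+\beta\Pi$. When $Y$ jumps by $-v$ they are multiplied by $1+D_v$. Therefore
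\begin{equation}\label{moments}
\E[U_{0,t}]=S_t:=e^{tH},\quad H=\Delta+\beta\Pi,\qquad\E[U_{0,t}\otimes U_{0,t}]=e^{tH_2},\quad H_2=H\otimes1+1\otimes H+rV .
\end{equation}
Here $V$ is the average of $D_v\otimes D_v$ over $v$. It is multiplication by
$$
V(k,q)=\omega_k+\omega_q-\omega_{k+q}=\frac1d\sum_{i=1}^d\big[(1-\cos k_i)(1-\cos q_i)-\sin k_i\sin q_i\big].
$$
We will use two properties of $V$:
\begin{equation}\label{V}
|V(k,q)|\le2\sqrt{\omega_k\omega_q},\qquad\mbox{$V(k,q)$ averages to $\omega_k\omega_q$ over signed permutations of $q$.}
\end{equation}
Let $\Lambda$ be the top of the spectrum of $H_2$. If $\beta\le\beta_0$, then $H\le0$. If $\beta>\beta_0$, then $H$ has a single positive eigenvalue $\lambda$, given by $\beta G_\lambda=1$, and its normalized eigenvector is
$$
\varphi=J_\lambda^{-1/2}(\lambda+\omega)^{-1}=\beta\varphi(0)\int_0^\infty e^{-\lambda t}p_t\,dt,\qquad J_\lambda=\int(\lambda+\omega_k)^{-2}dk .
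$$
In that case $H\le0$ on $\varphi^\perp$, and $S_t(0,0)\ge\varphi(0)^2e^{\lambda t}$. We write $S_t^\perp$ for the part of $S_t$ corresponding to the spectrum in $(-\infty,0]$. The function $u(t)=S^\perp_t(0,0)$ is non-increasing and at most $1$.

\section{Gap between critical points: $d\ge4$}
For $d=4$ we have $p_t(0)\sim4/(\pi t)^2$, and we set $J=4\pi^{-2}\log(1/r)$. For all $d\ge4$ let
$$
\eps=G/J,\qquad\ell=1/(r\eps^2).
$$
Then, as $r\downarrow0$,
\begin{equation}\label{trunc}
\int_0^\ell tp_t(0)\,dt\sim J,\qquad\ell\int_\ell^\infty p_t(0)\,dt+\frac1\ell\int_0^\ell t^2p_t(0)\,dt=o(J).
\end{equation}
Fix $y>0$ and define $\beta$ by
\begin{equation}\label{beta}
1/\beta=G-yJ/\ell,\qquad\mbox{so that}\quad\beta-\beta_0\sim yr/J .
\end{equation}
For $\gamma\in(0,1)$ let
$$
y_\gamma=\lim_{r\downarrow0}\frac{1-\gamma\eps-(1-\eps)^\gamma}{\gamma\eps^2}.
$$
This is continuous in $\gamma$. For $d\ge5$ we have $y_{2/d}/J=c_d$. For $d=4$ we have $y_\gamma=(1-\gamma)/2$, and so $y_{1/2}/J=\pi^2/(16\log(1/r))$. It therefore suffices to show that, for small $r$, $\beta\le\bc$ if $y<y_{2/d}$ and $\beta\ge\bc$ if $y>y_{2/d}$.

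\subsection{Proof of Theorem \ref{T:gap} for $d\ge4$: lower bound}
Let $y<y_{2/d}$, and pick $\gamma\in(2/d,1)$ with $y<y_\gamma$.

\head{Change of measure.} Put $\zeta=(1-\eps)^{\gamma-1}$, and let $N$ be the number of jumps of $Y$ in $[0,j\ell]$. It is Poisson with mean $j/\eps^2$. Let $\E'$ denote expectation when $Y$ has rate $r\zeta$. By H\"older's inequality,
\begin{equation}\label{holder}
\E[\Xi_j^\gamma]\le\E\big[\zeta^{-\frac{\gamma N}{1-\gamma}}\big]^{1-\gamma}\E[\zeta^N\Xi_j]^\gamma
=\exp\Big\{\frac j{\eps^2}\big[(1-\gamma)((1-\eps)^\gamma-1)+\gamma(\zeta-1)\big]\Big\}\,\E'[\Xi_j]^\gamma .
\end{equation}

\head{The tilted annealed model.} We have $\E'[w(s,s+t)]=\beta p_{(1+h)t}(0)$, with $h=r(\zeta-1)=O(r\eps)$. By (\ref{trunc}), for bounded $\nu$,
$$
\int_0^\ell e^{\nu t/\ell}p_{(1+h)t}(0)\,dt=\frac G{1+h}+(\nu+o(1))\frac J\ell=G-\Big(\frac{\zeta-1}\eps-\nu+o(1)\Big)\frac J\ell .
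$$
By (\ref{beta}) there is therefore a bounded $\nu=(\zeta-1)/\eps-y+o(1)$ for which $\beta e^{\nu t/\ell}p_{(1+h)t}(0)1_{\{t\le\ell\}}$ is a probability density. Its mean is at least $cJ$. By Wald's identity, the associated renewal process has on average at most $C\ell/J$ points in any interval of length $\ell$. Integrating also over the first point of the chain, we get $\E'[\Xi_j]\le Ce^{-\nu j}\ell^2/J$.

Insert this in (\ref{holder}), and use $(\zeta-1)(1-\eps)=(1-\eps)^\gamma-(1-\eps)$. The result is
$$
\E[(\ell^{-d/2}\Xi_j)^\gamma]\le C\big(\ell^{2-d/2}/J\big)^\gamma\exp\{-\gamma j(y_\gamma-y+o(1))\},
$$
with $o(1)$ independent of $j$. Since $\ell^{2-d/2}/J\to0$ for every $d\ge4$, Lemma \ref{L:frac} gives $\beta\le\bc$ for small $r$. \qed

\subsection{Proof of Theorem \ref{T:gap} for $d\ge4$: upper bound}
By (\ref{trunc}) and (\ref{beta}), we have $\lambda\ell\to y$ and $J_\lambda\sim J$. Hence $\eps':=-\ip\varphi{\Delta\varphi}\sim\eps$. By symmetry, $\ip\varphi{D_v\varphi}=-\eps'$ for every $v$.

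\begin{lem}\label{L:Lam}
As $r\downarrow0$, we have $\Lambda\le2\lambda+(1+o(1))r\eps'^2$.
\end{lem}
\begin{proof}
Let $\Phi=\varphi\otimes\varphi$ and $\mathbf A=\omega^{1/4}\otimes\omega^{1/4}$. Then $\ip\Phi{V\Phi}=\eps'^2$ and $|V|\le2\mathbf A^2$. Since $\int\omega^{-3/2}<\infty$, we also have $\|\mathbf A\Phi\|=\|\omega^{1/4}\varphi\|^2\le C\eps$. Let $R^\perp$ be the inverse of $2\lambda-H\otimes1-1\otimes H$ on $\Phi^\perp$, extended by $0$ on $\Phi$. We claim that $\eta:=r\|\mathbf AR^\perp\mathbf A\|\to0$. Given this, for a unit vector $\Psi=\alpha\Phi+\Psi'$ with $\Psi'\perp\Phi$,
$$
\ip\Psi{(H_2-2\lambda)\Psi}\le r\Big[\eps'^2+4\|\mathbf A\Phi\|\,\|\mathbf A\Psi'\|-(\eta^{-1}-2)\|\mathbf A\Psi'\|^2\Big]\le r(\eps'^2+C\eta\eps^2),
$$
which proves the lemma.

To prove the claim, write $R^\perp$ as the time integral of the semigroup and apply Lemma \ref{L:A}(i):
$$
\eta\le Cr\int_0^\infty e^{-\lambda t}\big(\eps u+\eps\kappa+u^2+\kappa^2\big)(t)\,dt .
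$$
The terms with $\kappa$ contribute $O(\sqrt r)$. Let $\hat u$ be the Laplace transform of $u$. The Laplace transform of $S_t(0,0)$ at $z>\lambda$ is $G_z/(1-\beta G_z)$, so
$$
\hat u(z)=\frac{G_\lambda^2}{G_\lambda-G_z}-G_\lambda-\frac{G_\lambda^2}{J_\lambda(z-\lambda)}.
$$
Letting $z\downarrow\lambda$ gives $\hat u(\lambda)\le G^2J_\lambda^{-2}\int(\lambda+\omega)^{-3}$.

For $d\ge5$, we have $\lambda\asymp r$, and dominated convergence gives $r\hat u(\lambda)\to0$. This suffices because $u\le1$.

For $d=4$, we get $r\hat u(\lambda)\le Cr/(\lambda J^2)\le C$, so the term with $\eps u$ tends to $0$. By monotonicity, $u(r^{-1/2})\le C\sqrt r\,\hat u(\sqrt r)\le C/\log(1/r)$. Hence $r\int e^{-\lambda t}u^2dt\le\sqrt r+u(r^{-1/2})\,r\hat u(\lambda)\to0$.
\end{proof}

Now let $y>y_{2/d}$, and pick $\gamma<2/d$ with $y>y_\gamma$.

\head{Comparison with the number of jumps.} Fix $s>0$ and put $T=s\ell$. Let $N$ be the number of jumps of $Y$ in $[0,T]$, and set
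$$
M=e^{-\lambda T}\ip\varphi{U_{0,T}\varphi},\qquad\tilde M=(1-\eps')^Ne^{r\eps'T}.
$$
Then $\E[\tilde M^2]=e^{r\eps'^2T}\to e^s$. By Lemma \ref{L:Lam}, $\E[M^2]\le e^{(\Lambda-2\lambda)T}\le e^{s+o(1)}$. Tilting by $\tilde M$ changes the rate of $Y$ to $r(1-\eps')$. So by Jensen's inequality for the spectral measure,
$$
\E[M\tilde M]=e^{-\lambda T}\ip\varphi{e^{T(H-r\eps'\Delta)}\varphi}\ge e^{r\eps'^2T}.
$$
Thus $\E[(M-\tilde M)^2]\to0$. Since $\E[\tilde M^\gamma]\to e^{-s\gamma y_\gamma}$, we obtain
\begin{equation}\label{Mgamma}
\E\big[\ip\varphi{U_{0,T}\varphi}^\gamma\big]\longrightarrow e^{s\gamma(y-y_\gamma)}.
\end{equation}

\head{Gluing blocks.} Let $\psi=\beta\varphi(0)\int_0^{1/r}e^{-\lambda t}p_t\,dt$. Then $0\le\psi\le\varphi$ on $\Z^d$, and
$$
\|\varphi-\psi\|^2\le J_\lambda^{-1}\int_{1/r}^\infty te^{-\lambda t}p_t(0)\,dt\longrightarrow0 .
$$
(For $d=4$ the integral is $O(\log\log(1/r))$.) The non-negative variable $\ip\varphi{U_{0,T}\varphi}-\ip\psi{U_{0,T}\psi}$ has mean at most $2e^{\lambda T}\|\varphi-\psi\|$, so (\ref{Mgamma}) also holds for $\psi$. Fix $s$ so large that $\E[\ip\psi{U_{0,T}\psi}^\gamma]\ge e^5$ for small $r$.

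By Duhamel's formula and $S_t(0,0)\ge\varphi(0)^2$,
$$
S_{2/r}(x,x')\ge\beta^2\int_0^{1/r}\!\!\int_0^{1/r}p_t(x)\,S_{2/r-t-t'}(0,0)\,p_{t'}(x')\,dt\,dt'\ge\psi(x)\psi(x').
$$
Let $T'=2/(r(1-r))$. With probability at least $e^{-4}$, $Y$ does not jump in $[0,T']$, and then $U_{0,T'}\ge S_{2/r}$ entrywise. Alternating $n+1$ such intervals with $n$ intervals of length $T$ gives
$$
\E\big[Z_{n(T+T')+T'}^\gamma\big]\ge\psi(0)^{2\gamma}e^{-4(n+1)}e^{5n}.
$$
By Lemma \ref{L:rare}, $\beta\ge\bc$. \qed

\section{Gap between critical points: upper bound for $d=3$}
From now on $d=3$. Recall that $G-G_z\sim c\sqrt z$ as $z\downarrow0$.

\subsection{The three-body problem}
For small $a>0$ let $m_k=a+\omega_k$ and $\cD(k,q)=m_k+m_q-rV(k,q)$. By (\ref{V}), $\cD=(1+O(r))(m_k+m_q)$, and
$$
H_2-2a=-\cD+\beta(\Pi\otimes1+1\otimes\Pi).
$$
For real $f\in L^2(dk)$, the associated Faddeev form is
$$
Q(f)=\frac1\beta\int f_k^2\,dk-\iint\frac{f_k(f_k+f_q)}{\cD(k,q)}\,dk\,dq .
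$$
Substituting $f=h/m$ and symmetrizing gives $Q(f)=\cE(h)-\cP(h)$, where
$$
\cE(h)=\frac12\iint\frac{(h_k-h_q)^2}{m_km_q\cD}\,dk\,dq+\Big(\frac1\beta-G_a\Big)\int\frac{h_k^2}{m_k^2}\,dk,\qquad
\cP(h)=\iint\frac{h_k^2}{m_k^2}\,\frac{rV}{m_q\cD}\,dk\,dq .
$$
We use the variable $x_k=-\frac12\log m_k$, which takes values in $[-1,\bar x]$ with $\bar x=-\frac12\log a$, and the measure $\mu(dk)=m_k^{-3/2}dk$.

\begin{prop}\label{P:Q}
Consider a sequence of parameters with $r\to0$, $a\to0$, $r\bar x\to\xi\in[0,\pi/(2s_0))$ and $1/\beta-G_a\asymp\sqrt a$. The following hold eventually along the sequence.
\begin{itemize}
\item[(i)] If $\xi<c_3$, then $Q(f)>0$ for all $f\ne0$.
\item[(ii)] If $\xi>c_3$, then $Q(f)<0$ for some $f$.
\item[(iii)] If $h\ge0$ and $\cE(h)=\cP(h)=r$, then $\int_{\{x_k<1\}}h\,d\mu\ge c$ and $\int h^2d\mu\le C/r$.
\end{itemize}
\end{prop}
\begin{proof}
{\it The coefficients.} Near $0$ we have $\omega_k\sim|k|^2/6$. Hence the image of $\mu$ under $k\mapsto x_k$ has, on $[1,\bar x]$, a bounded density $\varrho(x)$. This density is bounded below on $[1,\bar x-\frac12]$, and it tends to $\varrho_\infty=6^{3/2}/(2\pi^2)$ when both $x\to\infty$ and $\bar x-x\to\infty$. Also $\mu(x_k<1)\asymp1$. In these variables,
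\begin{equation}\label{E}
\cE(h)=\frac{1+O(r)}2\iint\frac{(h_k-h_q)^2}{2\cosh(x_k-x_q)}\,\mu(dk)\mu(dq)+\frac{1/\beta-G_a}{\sqrt a}\int h_k^2e^{x_k-\bar x}\mu(dk).
\end{equation}
Next use $\frac1\cD=\frac1{m_k+m_q}+\frac{rV}{(m_k+m_q)\cD}$ and (\ref{V}). This gives
\begin{equation}\label{P}
\frac{\cP(h)}r=\int h^2W_1\,d\mu+r(1+O(r))\int h^2W_2\,d\mu,
\end{equation}
with
$$
W_1(k)=\frac{\omega_k}{\sqrt{m_k}}\int\frac{\omega_q\,dq}{m_q(m_k+m_q)},\qquad W_2(k)=\frac1{\sqrt{m_k}}\int\frac{V(k,q)^2\,dq}{m_q(m_k+m_q)^2}.
$$
We have $0\le W_1\le Ge^{-x_k}$. By monotone convergence and symmetry,
$$
\int W_1\,d\mu\longrightarrow\iint\frac{dk\,dq}{\omega_k(\omega_k+\omega_q)}=\frac{G^2}2 .
$$
The integrand defining $W_2$ is at most $4\omega_k(m_k+\omega_q)^{-2}$, so $W_2$ is bounded. If $x_k\to\infty$ and $\bar x-x_k\to\infty$, rescale $q$ by $|k|$ and use $V\approx-k\cdot q/3$. By dominated convergence,
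$$
W_2(k)\longrightarrow\frac{\sqrt6}{(2\pi)^3}\int_{\R^3}\frac{24\,q_1^2\,d^3q}{|q|^2(1+|q|^2)^2}=\frac{\sqrt6}\pi .
$$
Since $\int_\R z^2(2\cosh z)^{-1}dz=\pi^3/8$, the constants in (\ref{SL}) satisfy
\begin{equation}\label{consts}
K_0:=\frac{\varrho_\infty^2}2\cdot\frac{\pi^3}8=\frac{27}{8\pi},\qquad\frac{G^2}2=K_0b_0,\qquad\varrho_\infty\frac{\sqrt6}\pi=K_0s_0^2 .
\end{equation}

{\it Proof of (ii).} Take $h_k=\sin(s_0r(\bar x-x_k))$. The last term in (\ref{E}) is $O(r^2)$. Let $\psi(y)=\sin(s_0(\xi-y))$. By (\ref{E})--(\ref{consts}) and dominated convergence, $Q(h/m)/r$ converges to
$$
K_0\Big[\int_0^\xi(\psi'^2-s_0^2\psi^2)\,dy-b_0\psi(0)^2\Big]=K_0\sin^2(s_0\xi)\,\big(s_0\cot(s_0\xi)-b_0\big)<0 .
$$

{\it Proof of (i) and (iii).} Suppose that along a subsequence we have functions $h$ with $\cE(h)=r\le\cP(h)$. Let $n=\lfloor\bar x\rfloor-1$. Partition the torus into the cells $I_0=\{x_k<1\}$, $I_j=\{j\le x_k<j+1\}$ for $0<j<n$, and $I_n=\{x_k\ge n\}$. Each cell has $\mu$-measure of order $1$. Let $\bar h_j$ be the $\mu$-average of $h$ on $I_j$. By (\ref{E}),
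$$
\sum_j\int_{I_j}(h-\bar h_j)^2d\mu+\sum_{j<n}(\bar h_{j+1}-\bar h_j)^2+\bar h_n^2\le Cr .
$$
Let $\psi_r$ interpolate linearly the values $\psi_r(rj)=\bar h_j$, with $\psi_r=\bar h_0$ on $(-\infty,0]$ and $\psi_r=0$ on $[r(n+1),\infty)$. Then
$$
\int\psi_r'^2\,dy\le C,\qquad\int(h_k-\psi_r(rx_k))^2\mu(dk)\le Cr .
$$
In particular $\int h^2d\mu\le C/r$. Along a further subsequence, $\psi_r$ converges uniformly to some $\psi$ with $\psi'\in L^2$ and $\psi=0$ on $[\xi,\infty)$. By (\ref{P}) and (\ref{consts}),
\begin{equation}\label{limP}
1\le\lim\frac{\cP(h)}r=K_0\Big(b_0\psi(0)^2+s_0^2\int_0^\xi\psi^2dy\Big).
\end{equation}
So $\xi>0$ and $\psi\not\equiv0$.

Let $\tilde h(x)$ be the conditional $\mu$-mean of $h$ given $x_k=x$. By Jensen's inequality, replacing $h$ by $\tilde h(x_k)$ does not increase the double integral in (\ref{E}). We have $\tilde h(\cdot/r)\to\psi$ in $L^2_{\rm loc}(0,\xi)$. Hence for each $z\in\R$, the functions $y\mapsto r^{-1}(\tilde h(y/r+z)-\tilde h(y/r))$ converge to $z\psi'$ as distributions on $(0,\xi)$. Lower semicontinuity of the $L^2$ norm on compact subintervals, followed by Fatou's lemma in $z$, gives
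$$
1=\frac{\cE(h)}r\ge K_0\int_0^\xi\psi'^2dy .
$$
Together with (\ref{limP}), this yields $\int_0^\xi(\psi'^2-s_0^2\psi^2)\le b_0\psi(0)^2$.

Recall that $\psi(\xi)=0$ and $s_0\xi<\pi$. If $\psi(0)$ were $0$, the left side would be positive by Wirtinger's inequality. So $\psi(0)\ne0$, that is, $\bar h_0$ has a non-zero limit. As the subsequence was arbitrary, this proves (iii). Finally, for given $\psi(0)$ the left side is minimized by a multiple of $\sin(s_0(\xi-y))$, with minimum $s_0\cot(s_0\xi)\psi(0)^2$. Thus $s_0\cot(s_0\xi)\le b_0$, which means $\xi\ge c_3$. This proves (i).
\end{proof}

\subsection{Proof of Theorem \ref{T:gap} for $d=3$: upper bound}
Fix $0<\xi<c_3$. Let $a=e^{-2\xi/r}$, $\lambda=2a/3$ and $\beta=1/G_\lambda$. Then $\beta-\beta_0\asymp e^{-\xi/r}$ and $1/\beta-G_a\asymp\sqrt a$. By Proposition \ref{P:Q}(i), $Q\ge0$ for small $r$.

Define $\mathcal T(f^1,f^2)(k,q)=f^1_k+f^2_q$, so that $\mathcal T\mathcal T^*=\Pi\otimes1+1\otimes\Pi$. Let $f=(\frac12|f^1|^2+\frac12|f^2|^2)^{1/2}$. By the symmetry of $\cD$, the triangle inequality in $\mathbb C^2$, and $Q(f)\ge0$,
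$$
\iint\frac{|f^1_k+f^2_q|^2}\cD\le\iint\frac{(f_k+f_q)^2}\cD\le\frac2\beta\|f\|^2=\frac{\|f^1\|^2+\|f^2\|^2}\beta .
$$
Hence $\beta\mathcal T\mathcal T^*\le\cD$, that is, $\Lambda\le2a=3\lambda$.

So $U=U_{0,t}(0,0)$ satisfies $\E[U]\ge\varphi(0)^2e^{\lambda t}$ and $\E[U^2]\le e^{3\lambda t}$. For $\gamma\in(\frac12,\frac23)$, H\"older's inequality gives
$$
\E[Z_t^\gamma]\ge\E[U]^{2-\gamma}\,\E[U^2]^{\gamma-1}\ge\varphi(0)^{4}e^{(2\gamma-1)\lambda t}.
$$
By Lemma \ref{L:rare}, $\bc\le\beta$. Letting $\xi\uparrow c_3$, we get $\limsup_{r\downarrow0}r\log(\bc-\beta_0)\le-c_3$. \qed

\section{Gap between critical points: lower bound for $d=3$}
Fix $\xi>c_3$ and $\delta\in(0,1)$, and set
$$
a=e^{-2\xi/r},\qquad n=2\lceil\log^2(1/r)\rceil,\qquad\ell=\frac1{ar^2},\qquad N=\lceil e^{\delta/r}\rceil,\qquad T=N\ell .
$$
We will show that $Z_\infty<\infty$ a.s.\ at $\beta_0+T^{-1/2}$ when $r$ is small. Since $r\log T\to2\xi+\delta$, this gives $\liminf_{r\downarrow0}r\log(\bc-\beta_0)\ge-c_3$, and completes the proof of Theorem \ref{T:gap}.

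Until Section 5.3, all operators are taken at $\beta=\beta_0$. Thus $u(t)=S_t(0,0)\asymp\kappa(t)$, by Lemma \ref{L:A}(ii). We write $A\lesssim B$ for $A\le e^{o(1/r)}B$. Note that $(Cn/r)^{Cn}\lesssim1$.

\subsection{A chaos with large variance}
Let $R=(2a-H\otimes1-1\otimes H)^{-1}$. Let $\Phi_0=V/(\omega_k\omega_q)$, which is in $L^2$ by (\ref{V}). Put $\alpha_n=\ip{\Phi_0}{R(VR)^{n-2}\Phi_0}$.

\begin{lem}\label{L:alpha}
As $r\downarrow0$, we have $r^n\alpha_n\to\infty$.
\end{lem}
\begin{proof}
Keep $a$ as above, and consider the form $Q$ with a variable rate $r'$ in place of $r$. It is the form of $\mathcal N-\mathcal K$, where $\mathcal K$ has the bounded positive kernel $1/\cD$, and $\mathcal N$ is multiplication by $G-\int dq/\cD$. Since $\cD\ge2a+(1-r')\omega_q+r'\omega_{k+q}$, convexity gives $\mathcal N\ge G-G_{2a}>0$. The top eigenvalue of the compact operator $\mathcal N^{-1/2}\mathcal K\mathcal N^{-1/2}$ is continuous in $r'$ and has a non-negative eigenfunction. By Proposition \ref{P:Q}(i) and (ii), it equals $1$ at some $r'=r_*$ with $r_*\bar x\to c_3$. Thus $r/r_*\to\xi/c_3>1$. At rate $r_*$ there is $f=h/m\ge0$ with
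$$
Gf_k=\int\frac{f_k+f_q}\cD\,dq,\qquad\cE(h)=\cP(h)=r_* .
$$
Then $\Psi=(f_k+f_q)/\cD$ satisfies $\cD\Psi=\beta_0(\Pi\otimes1+1\otimes\Pi)\Psi$, that is, $R^{-1}\Psi=r_*V\Psi$. So $R^{-1/2}\Psi$ is an eigenvector of the self-adjoint operator $R^{1/2}VR^{1/2}$, with eigenvalue $1/r_*$. As $n$ is even, the spectral theorem gives
$$
\alpha_n\ge r_*^{2-n}\,\frac{\ip{\Phi_0}\Psi^2}{\ip\Psi{R^{-1}\Psi}} .
$$
Note that $V/\cD\ge V/(m_k+m_q)$. By (\ref{V}) and Proposition \ref{P:Q}(iii),
\begin{gather*}
\ip{\Phi_0}\Psi=2\iint\frac{f_kV}{\omega_k\omega_q\cD}\ge2\iint\frac{f_k}{m_k+m_q}\ge c,\\
\ip\Psi{R^{-1}\Psi}=r_*\ip\Psi{V\Psi}\le Cr_*\iint\frac{f_k^2\sqrt{m_km_q}}{(m_k+m_q)^2}\le Cr_*\int d\mu\int h^2d\mu\le\frac Cr .
\end{gather*}
Hence $r^n\alpha_n\ge cr^3(r/r_*)^n\to\infty$.
\end{proof}

Encode $Y$ by the Poisson process of pairs $(t,v)$ such that $Y$ jumps by $-v$ at time $t$. Its intensity $\nu$ is $r\,dt$ times the uniform law of $v$. For a bounded kernel $f$ with bounded support in $\{t_1<\dots<t_m\}$, let $I_m(f)$ be its multiple integral against the compensated process. We use two standard facts \cite[Chapter 12]{LP18}.
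\begin{itemize}
\item The $I_m(f)$ are centered, those of different orders are orthogonal, and $\E[I_m(f)I_m(f')]=\int ff'\,d\nu^m$.
\item (Diagram formula.) The expectation of a product of multiple integrals is a sum over the partitions of all their variables into groups of size at least two, no group containing two variables of the same kernel. Each term is the $\nu$-integral of the product of the kernels, with the variables in each group identified.
\end{itemize}
Iterating the evolution equation for $U$ gives the $L^2$-convergent expansion
\begin{equation}\label{chaos}
U_{s,t}=S_{t-s}+\sum_{m\ge1}I_m\big(S_{t_1-s}D_{v_1}S_{t_2-t_1}\cdots D_{v_m}S_{t-t_m}\big),\qquad s<t_1<\dots<t_m<t .
\end{equation}

Let $g=1/\omega$ be the Green function. It is not in $\ell^2$, but $D_vg$ is. Define
$$
K(t_1,v_1,\dots,t_n,v_n)=\ip{D_{-v_1}g}{\,S_{t_2-t_1}D_{v_2}\cdots S_{t_n-t_{n-1}}D_{v_n}g}.
$$
Cut $[0,T)$ into $N$ {\it cells} of length $\ell$. Let $\cX_i=I_n(K1_{\{t_1,\dots,t_n\in\,{\rm cell}\ i\}})$, and define $\Theta$ by $\E[\cX_i^2]=\Theta\ell$. The $\cX_i$ are i.i.d.\ and centered.

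The average of $D_vg\otimes D_vg$ over $v$ is $\Phi_0$. Hence $r^n\alpha_n$ is the $\nu^n$-integral of $e^{-2a(t_n-t_1)}K^2$ over $t_1\in[0,1]$. Since $|K|\le C^n$, the region $t_n-t_1>\ell/2$ contributes at most $C^na^{-n}e^{-a\ell/2}$, which tends to $0$. By translation invariance and Lemma \ref{L:alpha},
\begin{equation}\label{Theta}
\Theta\ge\tfrac12(r^n\alpha_n-1)\longrightarrow\infty .
\end{equation}

\subsection{Change of measure}
For $0\le\sigma<\tau\le T$, start $X$ from $Y_\sigma$ at time $\sigma$, and let $L$ be the collision time during $[\sigma,\tau]$. Let $\Q=\Q_{\sigma,\tau}$ be the joint law of $(X,Y)$ tilted by $e^{\beta_0L}1_{\{X_\tau=Y_\tau\}}/u(\tau-\sigma)$. Its $Y$-marginal has density $U_{\sigma,\tau}(0,0)/u(\tau-\sigma)$.

\begin{prop}\label{P:event}
Let $\mathcal A=\{\sum_{i\le N}\cX_i>\Theta^{3/4}\sqrt T\}$. As $r\downarrow0$, we have $\P(\mathcal A)\to0$, and $\sup_{\tau-\sigma\ge\eta T}\Q_{\sigma,\tau}(\mathcal A^c)\to0$ for each fixed $\eta\in(0,1)$.
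\end{prop}
\begin{proof}
By Chebyshev's inequality, $\P(\mathcal A)\le\Theta^{-1/2}$. Let $L^{(i)}$ be the part of $L$ collected in cell $i$, and let $\zeta_i=\cX_i-G^{-2}\Theta L^{(i)}$. We will prove that, uniformly in $\tau-\sigma\ge\eta T$,
\begin{equation}\label{var}
\Q\Big[\Big(\sum_i\zeta_i\Big)^2\Big]\le C\Theta T .
\end{equation}
This implies
$$
\Q(\mathcal A^c)\le C\Theta^{-1/2}+\Q\big(L\le2G^2\Theta^{-1/4}\sqrt T\big).
$$
At parameter $\beta_0-1/x$, the function $t\mapsto S_t(0,0)$ is non-increasing and has integral $x$. It is therefore at most $x/t$, and so
$$
\Q(L\le x)\le e\,\Q[e^{-L/x}]\le Cx/\sqrt{\tau-\sigma}.
$$
With (\ref{Theta}), this proves the proposition. It remains to prove (\ref{var}).

\medskip{\it Step 1: bounds on the kernels.} Introduce the functions of $k$
$$
A=(\omega+1/\ell)^{1/4},\qquad\Omega=\omega^{1/2}/A,\qquad g_\Omega=\Omega/\omega,\qquad\chi=1/\Omega .
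$$
Then $\Omega\le\omega^{1/4}\le A$, $\|\chi\|\le C$, $\|g_\Omega\|^2\le C/r$ and $\ip{g_\Omega}\chi=G$. Moreover $\delta_0=\Omega\chi$. Put $\Gamma_t=\Omega S_t\Omega$. Since $\log T\le C/r$ and $A\le\omega^{1/4}+\ell^{-1/4}$, Lemma \ref{L:A}(ii) gives
\begin{equation}\label{norms}
\|\Gamma_t\|\le\|\omega^{1/4}S_t\omega^{1/4}\|\le\frac Cr\kappa(t)\quad(t\le T),\qquad\|AS_tA\|\le\frac Cr\kappa(t)\quad(t\le\ell).
\end{equation}
The multiplier of $D_v$ is bounded by $\sqrt{6\omega}=\sqrt6\,\Omega A\le\sqrt6A^2$. So for $t_1<\dots<t_n$ in one cell we can write
\begin{equation}\label{M}
D_{v_1}S_{t_2-t_1}\cdots D_{v_n}=\Omega M\Omega,\qquad K=\ip{g_\Omega}{Mg_\Omega},\qquad\|M\|+|K|\lesssim\prod_{j<n}\kappa(t_{j+1}-t_j).
\end{equation}
As $\int_0^\ell\kappa^2\le C/r$, it follows that $\Theta\lesssim1$ and that $\int|K|\,\|M\|\,d\nu^n\lesssim\ell$ over one cell.

Let $z_m$ be the kernel of order $m$ of $U_{\sigma,\tau}(0,0)$ in (\ref{chaos}). Write $\delta_0=\omega^{1/4}\omega^{-1/4}$ with $\omega^{-1/4}\in L^2$, and use (\ref{norms}) again. For $m\le2n$ we get
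\begin{equation}\label{zm}
|z_m|\lesssim\kappa(t_1-\sigma)\,\kappa(\tau-t_m)\prod_{j<m}\kappa(t_{j+1}-t_j).
\end{equation}

\medskip{\it Step 2: diagonal terms.} Let cell $i$ meet $[\sigma,\tau]$, and let $d_i\ell$ be its distance from $\{\sigma,\tau\}$. By (\ref{chaos}) and the diagram formula,
$$
\Q[\cX_i^2]=\Theta\ell+\frac1{u(\tau-\sigma)}\sum_{m=1}^{2n}\E\big[\cX_i^2\,I_m(z_m1_{{\rm cell}\ i})\big].
$$
Each expectation is a sum of at most $(4n)^{4n}$ diagrams. In the bounds (\ref{M}) and (\ref{zm}), replace every time by its integer part, at the cost of a factor $C^n$. A diagram is then bounded by a sum over integers of a product of three functions, in which every variable occurs in at least two of them. Such a sum is at most the product of the three $\ell^2$ norms. To see this, sum out one variable at a time, using Cauchy--Schwarz and $\|\cdot\|_\infty\le\|\cdot\|_2$.

The bound for $K$ has squared norm $\lesssim\ell$. One of $\sigma,\tau$ is at distance at least $\eta T/3$ from the cell, so the corresponding factor in (\ref{zm}) is at most $C_\eta u(\tau-\sigma)$. The square of the factor for the other endpoint, summed over the cell, is $\lesssim(1+d_i)^{-1}$. So the bound for $z_m$ has norm $\lesssim u(\tau-\sigma)(1+d_i)^{-1/2}$. In the same way,
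$$
\Q[(L^{(i)})^2]=\frac2{u(\tau-\sigma)}\iint u(t-\sigma)u(t'-t)u(\tau-t')\,dt\,dt'\le C_\eta\,\ell\,(1+d_i)^{-1/2},
$$
where the integral is over $t<t'$ in the intersection of the cell with $[\sigma,\tau]$. Altogether,
\begin{equation}\label{diag}
\Q[\zeta_i^2]\le2\Theta\ell+e^{o(1/r)}\ell\,(1+d_i)^{-1/2}.
\end{equation}

\medskip{\it Step 3: off-diagonal terms.} Call a cell {\it interior} if it lies in $[\sigma+\ell,\tau-\ell]$. For an interior cell $i$, equal to $[s,s+\ell)$, consider the annealed transfer operator across the cell with the extra factor $\zeta_i$. By (\ref{chaos}), (\ref{M}) and $\Pi=\Omega|\chi\rangle\langle\chi|\Omega$, it equals
$$
\int K\,S_{t_1-s}\,\Omega M\Omega\,S_{s+\ell-t_n}\,d\nu^n-\frac\Theta{G^2}\int_s^{s+\ell}S_{t-s}\,\Omega|\chi\rangle\langle\chi|\Omega\,S_{s+\ell-t}\,dt .
$$
We write this as $\int S_{t_--s}\,\Omega B\Omega\,S_{s+\ell-t_+}\,d\pi_i$, where $\pi_i$ is a signed measure on triples $(t_-,t_+,B)$. By Step 1,
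\begin{equation}\label{cancel}
\int\|B\|\,d|\pi_i|\lesssim\ell,\qquad\int\ip{g_\Omega}{Bg_\Omega}\,d\pi_i=\int K^2d\nu^n-\Theta\ell=0 .
\end{equation}
Let $i<j$ be interior cells with $j-i\ge2$. Let $s_1,s_2,s_3\ge\ell$ be the distances from $\sigma$ to cell $i$, from cell $i$ to cell $j$, and from cell $j$ to $\tau$. By the Markov property,
$$
u(\tau-\sigma)\,\Q[\zeta_i\zeta_j]=\iint\ip\chi{\Gamma_{t_--\sigma}\,B\,\Gamma_{t'_--t_+}\,B'\,\Gamma_{\tau-t'_+}\chi}\,d\pi_i\,d\pi_j .
$$
Replace the first two $\Gamma$'s by $\beta_0^2u(s_1)|g_\Omega\rangle\langle g_\Omega|$ and $\beta_0^2u(s_2)|g_\Omega\rangle\langle g_\Omega|$. The resulting integral vanishes, by (\ref{cancel}). Lemma \ref{L:A}(iii) and (\ref{norms}) bound the error, and we obtain
$$
|\Q[\zeta_i\zeta_j]|\lesssim\frac{\sqrt T\,\ell^2}{\sqrt{s_1s_2s_3}}\Big[\Big(\frac\ell{s_1}\Big)^{1/4}+\Big(\frac\ell{s_2}\Big)^{1/4}\Big].
$$
One of $s_1,s_2,s_3$ is at least $\eta T/4$. Summing over the other two shows that the total over all such pairs $(i,j)$ is $\lesssim\ell N^{3/4}$.

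\medskip{\it Step 4: conclusion.} Split $\sum_i\zeta_i$ into the cells disjoint from $[\sigma,\tau]$, the even interior cells, the odd interior cells, and at most six remaining cells. In the first group, the $\zeta_i=\cX_i$ are i.i.d.\ and centered under $\Q$. By (\ref{diag}) and Step 3, each group has second moment at most $C\Theta T+e^{o(1/r)}\ell N^{3/4}$. Since $N\ge e^{\delta/r}$, the last term is $o(T)$, and (\ref{var}) follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:gap} for $d=3$: lower bound}
We now coarse-grain in the manner of \cite{GLT10}. Let $\beta=\beta_0+T^{-1/2}$, and write $U^\beta$ for the transfer operator at this value. Let $\eta\in(0,1)$ be fixed later. The constants $C$ below do not depend on $\eta$, and $r$ is small depending on $\eta$.

Set $f=\eta$ on $\mathcal A$ and $f=1$ on $\mathcal A^c$. By Proposition \ref{P:event}, $\E[f^{-3}]\le2$, and $\Q_{\sigma,\tau}[f^2]\le2\eta^2$ when $\tau-\sigma\ge\eta T$. The convolution powers of $u$ satisfy $u^{*(j+1)}(t)\le C^{j+1}t^{(j-1)/2}/\Gamma(\frac{j+1}2)$. Expanding the exponential therefore gives $\Q_{\sigma,\tau}[e^{2L/\sqrt T}]\le C$ for all $0\le\sigma<\tau\le T$. By Cauchy--Schwarz,
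\begin{equation}\label{block}
\E[fU^\beta_{\sigma,\tau}(0,0)]=u(\tau-\sigma)\,\Q[fe^{L/\sqrt T}]\le C\,\kappa_\eta(\tau-\sigma),\qquad\kappa_\eta(t):=\kappa(t)\big(\eta+1_{\{t<\eta T\}}\big).
\end{equation}

Cut time into blocks of length $T$, and let $f_i$ be the translate of $f$ to block $i$. Write $Z_\infty-1=\sum_IZ^I$, where $Z^I$ is the contribution to (\ref{rep}) of the chains that visit exactly the blocks in $I=\{i_1<\dots<i_m\}$. Let $\sigma_j\le\tau_j$ be the first and last points of the chain in block $i_j$, and put $\tau_0=i_0=0$. The chains from $\sigma$ to $\tau$ have weight density $\delta_0(\tau-\sigma)+\beta U^\beta_{\sigma,\tau}(0,0)$, where $\delta_0$ now denotes the Dirac mass. By (\ref{heat}), (\ref{block}) and the independence of the blocks,
$$
\E\Big[Z^I\prod_{i\in I}f_i\Big]\le\int\prod_{j=1}^mC(1+\sigma_j-\tau_{j-1})^{-3/2}\,(\delta_0+\kappa_\eta)(\tau_j-\sigma_j)\,d\sigma_j\,d\tau_j .
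$$
For $y,y'\in(0,T)$, $i\ge1$ and $\eta T\ge1$, we have
\begin{align*}
(1+(i-1)T+y)^{-3/2}&\le Ci^{-3/2}\kappa(y),\\
\kappa(y')+\int_0^{y'}\kappa(y)\kappa_\eta(y'-y)\,dy&\le C\sqrt{\eta T/y'},\\
\int_0^T\sqrt{\eta T/y'}\,(1+iT+y-y')^{-3/2}\,dy'&\le C\sqrt\eta\;i^{-3/2}\kappa(y).
\end{align*}
For the second bound, distinguish $y'\le2\eta T$ from $y'>2\eta T$. For the third, split the integral at $T/2$. Apply these bounds successively, with $y$ and $y'$ the positions of $\sigma_j$ and $\tau_j$ within their block. This gives
$$
\E\Big[Z^I\prod_{i\in I}f_i\Big]\le T\prod_{j=1}^mC\sqrt\eta\,(i_j-i_{j-1})^{-3/2}.
$$
By H\"older's inequality, $\E[(Z^I)^{3/4}]\le2^{m/4}\,\E[Z^I\prod_{i\in I}f_i]^{3/4}$. Hence
$$
\E[(Z_\infty-1)^{3/4}]\le T^{3/4}\sum_{m\ge1}\Big(C\eta^{3/8}\sum_{i\ge1}i^{-9/8}\Big)^m,
$$
which is finite when $\eta$ is small enough. Thus $\bc\ge\beta_0+T^{-1/2}$ for small $r$. \qed

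\appendix
\section{Estimates for the homogeneous model}

\begin{lem}\label{L:A}
\begin{itemize}
\item[(i)] If $d\ge4$ and $0<\beta\le2$, then $\|\omega^{1/4}S^\perp_t\omega^{1/4}\|\le C(u(t)+\kappa(t))$.
\item[(ii)] If $d=3$ and $\beta=\beta_0$, then $u(t)\asymp\kappa(t)$ and $\|\omega^{1/4}S_t\omega^{1/4}\|\le C\kappa(t)\log(2+t)$.
\item[(iii)] In the setting of (ii), let $\ell\ge2$, $\Omega=\omega^{1/2}(\omega+1/\ell)^{-1/4}$ and $g_\Omega=\Omega/\omega$. For $\ell\le s\le t\le s+2\ell$,
$$
\big\|\Omega S_t\Omega-\beta_0^2u(s)|g_\Omega\rangle\langle g_\Omega|\big\|\le C(\log\ell)\,\ell^{1/4}s^{-3/4}.
$$
\end{itemize}
\end{lem}
\begin{proof}
Let $h=S^\perp_tf$ with $\|f\|=1$. From $H=-\omega+\beta\Pi$ we get
$$
(\omega+1/t)h=\beta\ip{S^\perp_t\delta_0}f\,\delta_0+(1/t-H)h .
$$
By the spectral theorem, the last term has norm at most $1/t$. So for every bounded multiplier $B$,
\begin{equation}\label{key}
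\Big\|BS^\perp_t-\beta\Big|\frac B{\omega+1/t}\Big\rangle\big\langle S^\perp_t\delta_0\big|\Big\|\le\frac1t\sup\frac{|B|}{\omega+1/t},\qquad\|S_t^\perp\delta_0\|^2=u(2t).
\end{equation}
Take $B=\omega^{1/4}$. For $t\ge1$ we get
$$
\|\omega^{1/4}S^\perp_{2t}\omega^{1/4}\|=\|\omega^{1/4}S^\perp_t\|^2\le Cu(2t)\int\frac{\omega_k^{1/2}\,dk}{(\omega_k+1/t)^2}+Ct^{-1/2}.
$$
The integral is bounded for $d\ge4$, and it is $O(\log(2+t))$ for $d=3$. For small $t$ the bounds are trivial, so (i) follows. For $d=3$ and $\beta=\beta_0$, the monotone function $u$ has Laplace transform $GG_z/(G-G_z)\sim cz^{-1/2}$ as $z\downarrow0$. Karamata's Tauberian theorem gives $u\asymp\kappa$, and (ii) follows.

For (iii), take $B=\Omega\le\ell^{1/4}\omega^{1/2}$ in (\ref{key}). The right side is at most $\ell^{1/4}t^{-1/2}$. Moreover,
$$
\Big\|g_\Omega-\frac\Omega{\omega+1/t}\Big\|^2\le\frac{\ell^{1/2}}{t^2}\int\frac{dk}{\omega_k(\omega_k+1/t)^2}\le C\ell^{1/2}t^{-1/2}.
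$$
Hence $\|\Omega S_t-\beta_0|g_\Omega\rangle\langle S_t\delta_0|\,\|\le C\ell^{1/4}t^{-1/2}$ for $t\ge1$. Multiply the operator at time $t/2$ by its adjoint, and use $\|g_\Omega\|^2\le C\log\ell$ and $t\ge\ell$. This gives (iii) with $u(t)$ in place of $u(s)$. Finally, the spectral theorem gives $|u'(t)|\le Cu(t/2)/t$. So $|u(t)-u(s)|\le C\ell s^{-3/2}\le C\ell^{1/4}s^{-3/4}$.
\end{proof}

\end{document}
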